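# The threshold for local alignment of sparse random graphs, and an almost linear-time algorithm that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated Erdős–Rényi graphs with mean degree $\lambda$ and correlation $s$ can be partially aligned by local algorithms exactly when $s$ exceeds the threshold $s^*(\lambda)$ of a testing problem on Galton–Watson trees. We characterize $s^*(\lambda)$ for every $\lambda>1$ by a variational formula. We then prove that $s^*(\lambda)$ equals Otter's threshold $\sqrt\alpha$ for all $\lambda$ above an absolute constant. This was previously known only in the limit $\lambda\to\infty$. We also find an interval of degrees on which $s^*(\lambda)$ is strictly larger than both Otter's threshold and the information-theoretic threshold. Finally, we align the graphs in time $n(\log n)^{O(1)}$ whenever $s>s^*(\lambda)$, and we reduce the time for exact recovery at polylogarithmic degree from $n^{2+o(1)}$ to $n^{1+o(1)}$.

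## 1. Introduction

Let $G,G'$ be random graphs on $[n]$. Independently, each pair of vertices is an edge of both graphs with probability $\lambda s/n$, of $G$ only with probability $\lambda(1-s)/n$, and of $G'$ only with probability $\lambda(1-s)/n$. We observe $G$ and a copy of $G'$ relabelled by a uniform permutation $\pi$, and we want to recover $\pi$. *Partial recovery* means matching a positive fraction of the vertices correctly.

For fixed $\lambda$, the depth-$d$ neighbourhoods of a true pair of vertices converge to a pair of correlated Poisson Galton–Watson trees, with law $P_d$. Those of a typical false pair converge to independent trees, with law $Q_d$. A *one-sided test* is a sequence of events $A_d$ with $Q_d(A_d)\to0$ and $\liminf P_d(A_d)>0$. Put
$$s^*(\lambda)=\inf\{s:\text{ a one-sided test exists}\}.$$

When a one-sided test exists, partial recovery is possible in polynomial time (Ganassali, Massoulié and Lelarge [9]). Otherwise, every local algorithm that finds $\Omega(n)$ true pairs also accepts $\Omega(n^2)$ false pairs [17], and it is conjectured in [9] that all polynomial-time algorithms fail.

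### Previous results

Let $\alpha=0.3383\ldots$ be Otter's constant [19].

* Partial recovery is information-theoretically possible exactly when $\lambda s>1$ (Ganassali, Lelarge and Massoulié [8]; Ding and Du [6]).
* For $1<\lambda\le1.178$ one has $s^*(\lambda)=1/\lambda$ ([9]; see the discussion in [10]).
* Ganassali, Massoulié and Semerjian [10] proved that $s^*(\lambda)\ge\sqrt\alpha$, and that $s^*(\lambda)\to\sqrt\alpha$ as $\lambda\to\infty$. Mao, Wu, Xu and Yu [16] reached the same limit by counting chandeliers. Both positive results need $\lambda$ to be large in terms of $s$, so neither reaches $\sqrt\alpha$ at any fixed degree. Beyond the small range above, $s^*(\lambda)$ was known only through bounds and simulations [18, 20].
* For $s<\sqrt\alpha$ there is low-degree evidence of hardness (Ding, Du and Li [7]; Li [12]).
* For all $s>\sqrt\alpha$ and diverging, at most polylogarithmic degree, the best running time is $n^{2+o(1)}$, due to Cheng, Wang and Ying [3, 4]. Earlier algorithms had an exponent depending on $s$ [16] or needed $s$ close to $1$ [14]. The algorithms in [9, 16, 18] for constant degree also examine all $n^2$ pairs.

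### New results

Let $L_d=dP_d/dQ_d$. For $\lambda>0$ and $0<s\le1$, define
$$\varphi_d(\theta)=\lambda^{2-\theta}s^\theta\,\mathbb E_Q L_d^\theta,\qquad \varphi(\theta)=\lim_{d\to\infty}\varphi_d(\theta),\qquad \Phi(\lambda,s)=\min_{1\le\theta\le2}\varphi(\theta).$$
The limit is increasing, because $L_d$ is a $Q$-martingale, and may be infinite. The minimum exists because $\varphi$ is lower semicontinuous.

**Theorem 1 (the threshold).** A one-sided test exists if and only if $\Phi(\lambda,s)>1$. For each $\lambda>1$, the threshold $s^*(\lambda)$ is the unique solution of $\Phi(\lambda,s)=1$, and it is continuous in $\lambda$.

The two known obstructions are the endpoints of this formula. Indeed $\varphi(1)=\lambda s$, and $\varphi(2)\le1$ exactly when $s\le\sqrt\alpha$. The next theorem shows that the endpoint $\theta=2$ decides the threshold at all large degrees, while an interior exponent decides it at some intermediate degrees.

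**Theorem 2 (Otter's threshold at bounded degree).**

(a) There is an absolute constant $\lambda_0$ such that $s^*(\lambda)=\sqrt\alpha$ for every $\lambda\ge\lambda_0$.

(b) If $1.72\le\lambda\le2$, then $s^*(\lambda)>\max\{1/\lambda,\sqrt\alpha\}$.

(c) For any $\lambda>1$, let $L=\lim L_d$ at $s=\sqrt\alpha$. Then $s^*(\lambda)=\sqrt\alpha$ if and only if
$$\alpha\,\mathbb E_Q[L^2\log L]\le\log(\lambda/\sqrt\alpha).$$

In the next theorem the graphs are given by adjacency lists, and arithmetic has unit cost, as in [4]. "Whp" means with probability tending to one.

**Theorem 3 (almost linear time).** There are randomized algorithms with the following guarantees.

(a) Fix $\lambda>1$ and $s\in(s^*(\lambda),1]$. Let $\eta$ be the survival probability of a Poisson$(\lambda s)$ Galton–Watson tree, and let $\beta=\mathbb P(\mathrm{Poi}(\lambda s\eta)\ge5)>0$. Whp the algorithm runs in time $n(\log n)^{O(1)}$, makes no wrong match, and matches at least $(\beta-o(1))n$ vertices.

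(b) Fix $s\in(\sqrt\alpha,1]$, and let $\lambda\to\infty$ with $\lambda\le(\log n)^{O(1)}$. Whp the algorithm runs in time $n^{1+o(1)}$, makes no wrong match, and matches $n-o(n)$ vertices. If also $\lambda s\ge(1+\varepsilon)\log n$ for a fixed $\varepsilon>0$, it recovers $\pi$ exactly whp.

Thus, at every fixed $\lambda\ge\lambda_0$, partial recovery takes quasi-linear time for all $s>\sqrt\alpha$. Under the strengthened low-degree conjecture of [12], it is not possible in polynomial time for $s<\sqrt\alpha$. Subject to that conjecture, this locates the computational threshold exactly at fixed degree.

Theorem 2(b) and the continuity of $s^*$ give an open set of parameters of a different kind. There, partial recovery is information-theoretically possible, and correlation of the graphs can be detected in polynomial time [15], but local alignment fails.

Our value of $\lambda_0$ is very large and has not been optimized. We prove no new lower bounds against non-local algorithms.

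## 2. Preliminaries

Let $\mathcal X_d$ be the set of finite unlabelled rooted trees of height at most $d$. Let $\mu_d$ be the law of the first $d$ generations of a Poisson$(\lambda)$ Galton–Watson tree, so that $Q_d=\mu_d\otimes\mu_d$. A tree $t\in\mathcal X_{d+1}$ is the multiset $\{t_1,\dots,t_c\}$ of subtrees at the children of its root. Under $\mu_{d+1}$, this is a Poisson process of intensity $\lambda\mu_d$.

To sample $P_{d+1}$, take a Poisson process of pairs with intensity $\lambda sP_d$. These are the *common children*. Then add to each tree an independent Poisson process of children with intensity $\lambda(1-s)\mu_d$. Following common children recursively gives the *intersection tree*, which has Poisson$(\lambda s)$ offspring. We write $P,Q$ for the laws of the untruncated pairs.

We often use the Mecke formula [11]. It says that summing over the points of a Poisson process amounts to integrating against its intensity, with the remaining points forming an independent copy of the process.

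**The recursion.** By [9, Lemma 2.1],
$$L_{d+1}(t,t')=e^{\lambda s}\sum_\sigma(1-s)^{c+c'-2|\sigma|}\prod_{(i,j)\in\sigma}\frac s\lambda L_d(t_i,t'_j),\tag{1}$$
where $\sigma$ ranges over partial matchings between $[c]$ and $[c']$, and $0^0=1$. The terms containing a given pair $(i,j)$ sum to
$$\frac s\lambda\,L_d(t_i,t'_j)\,L_{d+1}(t-t_i,\,t'-t'_j).\tag{2}$$

**The spectral decomposition.** We need the basis of [10] in the form of multiple Poisson integrals. For functions $g_a$ on $\mathcal X_d$, put
$$I_k(g_1\otimes\dots\otimes g_k)(t)=\sum_{S\subseteq[k]}\ \prod_{a\notin S}\bigl(-\lambda\mu_d(g_a)\bigr)\sum_{\iota:S\hookrightarrow[c]}\ \prod_{a\in S}g_a(t_{\iota(a)}).\tag{3}$$
The maps $J_k=I_k/\sqrt{k!\,\lambda^k}$ extend to isometries on the symmetric functions in $L^2(\mu_d^{\otimes k})$. Their images form an orthogonal decomposition of $L^2(\mu_{d+1})$ [11, Chapters 12 and 18].

For a finite rooted tree $H$, write $|H|$ for its number of vertices, $k=k(H)$ for its root degree, and $H_1,\dots,H_k$ for the subtrees at the children of its root. Let $f_H=1$ when $|H|=1$. Otherwise let $f_H=J_k(e_H)$, where $e_H$ is the symmetrization of $f_{H_1}\otimes\dots\otimes f_{H_k}$, scaled to have norm one. Then $(f_H)_{H\in\mathcal X_d}$ is an orthonormal basis of $L^2(\mu_d)$, consistent across $d$. For $s<1$,
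$$L_d=\sum_{H\in\mathcal X_d}s^{|H|-1}f_H\otimes f_H,\qquad \mathbb E_QL_d^2=\sum_{H\in\mathcal X_d}s^{2|H|-2}<\infty.\tag{4}$$

This is [10, Theorem 4], and finiteness is also proved there. To check it in this basis, use the identity
$$\sum_k\frac{I_k(g^{\otimes k})}{k!}=e^{-\lambda\mu_d(g)}\prod_i(1+g(t_i)).$$
Under $P_{d+1}$, the product of these expressions for $(g,t)$ and $(g',t')$ has mean $\exp(\lambda s\,\mathbb E_{P_d}[g\otimes g'])$. Comparing homogeneous terms gives (4) by induction.

By Otter's theorem [19], the number of rooted trees with $K$ vertices is asymptotic to $CK^{-3/2}\alpha^{-K}$, and
$$\sum_H\alpha^{|H|}=1,\qquad\sum_H|H|\,\alpha^{|H|}=\infty.\tag{5}$$
By (4), $\varphi(2)=\sum_Hs^{2|H|}$. This is less than $1$, equal to $1$, or infinite according as $s^2<\alpha$, $s^2=\alpha$, or $s^2>\alpha$.

**Monotonicity.** The likelihood ratio at correlation $\rho$ is the kernel of a Markov operator preserving $\mu_d$. By (4), applying this operator in one variable changes the correlation in $L_d$ from $s$ to $\rho s$. The operator contracts every $L^\theta$ norm, so
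$$\Phi(\lambda,\rho s)\le\rho\,\Phi(\lambda,s)\qquad(0<\rho<1).\tag{6}$$
Since $0<\Phi\le\lambda s$, the function $\Phi$ is strictly increasing in $s$.

## 3. The criterion

By (2), the likelihood ratio of a common child is passed to its parent multiplied by $s/\lambda$ times an independent likelihood ratio. The function $\varphi$ is the Laplace transform of these multipliers. The condition $\Phi>1$ is therefore analogous to the condition for a branching random walk to have positive speed [1]. The multipliers of different children are dependent, so we argue through tail probabilities.

**Proposition 4.** A one-sided test exists if and only if $\Phi>1$.

*Proof.* Suppose $\varphi(\theta)\le1$ for some $\theta\in[1,2]$. If $\theta>1$, then $(L_d)$ is bounded in $L^\theta(Q)$. If $\theta=1$, the intersection tree is almost surely finite. For $d\ge k$, the law $L_kQ_d$ is obtained by sampling $P_k$ and continuing the trees independently. Hence
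$$\|L_d-L_k\|_1\le2P(\text{the intersection tree reaches generation }k)\to0.$$
In both cases $(L_d)$ is uniformly integrable, which rules out a one-sided test.

Conversely, suppose there is no one-sided test. Then $P\ll Q$, since an event with $Q(A)=0<P(A)$ could be approximated by finite-depth events. Let $L=dP/dQ=\lim L_d$, which is finite and positive $P$-almost surely. Put $F(y)=P(\log L>y)$.

When both roots have $c$ children, (1) gives $L_1\ge c!\,(s/\lambda)^c$. This event has $Q$-probability $e^{-2\lambda}\lambda^{2c}/c!^2$. Therefore
$$\mathbb E_QL^\theta\ge\mathbb E_QL_1^\theta=\infty\qquad(\theta>2).\tag{7}$$
In particular $L$ is unbounded, so $F>0$ everywhere.

*Step 1: a convolution inequality.* Let $\omega$ be a sample from $P$, together with its list of common children $(x_i,x_i')$. Let $\omega^{-i}$ be the sample with the $i$th common child removed. Put $Z(\omega)=\log(sL/\lambda)$. Letting $d\to\infty$ in (2) gives, almost surely for every $i$,
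$$\log L(\omega)\ge\log L(x_i,x'_i)+Z(\omega^{-i}).\tag{8}$$
All these limits exist by the Mecke formula.

Let $E_b$ be the event that $|Z|\le b$ and $\log L(x_i,x'_i)\le b$ for every $i$. Define a measure on $[-b,b]$ by
$$\nu_b(dz)=\lambda s\,P(Z\in dz,\ E_b).$$
Fix $y\ge2b$. Call $i$ *decisive* if $\omega^{-i}\in E_b$ and the right side of (8) exceeds $y$. A decisive child has $\log L(x_i,x_i')>b$, so no other child can be decisive. Thus $F(y)$ is at least the expected number of decisive children. By the Mecke formula,
$$F(y)\ge\int F(y-z)\,\nu_b(dz)\qquad(y\ge2b).\tag{9}$$

*Step 2: the Laplace transform of $\nu_b$.* Take $b$ so large that $\nu_b([1,b])>0$. Then (9) gives $F(y)\ge\nu_b([1,b])F(y-1)$, so $|\log F(y)|=O(y)$ as $y\to\infty$. Also, $m_b(\gamma)=\int e^{\gamma z}\nu_b(dz)$ tends to infinity with $\gamma$. Let it attain its minimum $m$ over $[0,\infty)$ at $\gamma$. We claim that $m\le1$.

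Let $\xi$ have law $e^{\gamma z}\nu_b(dz)/m$. By minimality, $\mathbb E\xi\ge0$, with equality if $\gamma>0$. For $h(y)=e^{\gamma y}F(y)$, inequality (9) gives
$$h(y)\ge m\,\mathbb E\,h(y-\xi)\ge m\,\mathbb E\,h\bigl(y-(\xi-\mathbb E\xi)\bigr)\qquad(y\ge2b).$$
For the second inequality, if $\mathbb E\xi>0$ then $\gamma=0$, and $h=F$ is nonincreasing.

Iterate $k$ times from $y_k=2b+2b\sqrt k$. The steps are centred and have variance at most $b^2$. By Kolmogorov's inequality, the walk stays in $W_k=[2b,\,2b+4b\sqrt k]$ with probability at least $3/4$. Hence
$$h(y_k)\ge\tfrac34\,m^k\inf_{W_k}h.$$
Since $|\log h|=O(\sqrt k)$ on $W_k$, letting $k\to\infty$ proves the claim.

*Step 3: removing the truncation.* For large $b$, the sets $\{\gamma\ge0:m_b(\gamma)\le1\}$ are nonempty, compact and decreasing in $b$. Take $\gamma$ in their intersection. Monotone convergence gives
$$1\ge\lambda s\,\mathbb E_P(sL/\lambda)^\gamma=\lambda^{1-\gamma}s^{1+\gamma}\,\mathbb E_QL^{1+\gamma}.$$
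By (7), $\gamma\le1$. Each $L_d$ is a conditional expectation of $L$, so $\varphi(1+\gamma)\le1$. ∎

## 4. Stability below the threshold

We now show that $\Phi$ cannot jump over the value $1$.

**Proposition 5.** The set $\{\Phi<1\}$ is open in $(0,\infty)\times(0,1)$.

The conditions $\varphi(1)<1$ and $\varphi(2)<1$ say that $\lambda s<1$ and $s^2<\alpha$, and both are open. So fix $\theta\in(1,2)$.

We interpolate between consecutive depths. Let $\ell_u(c,c')$ be the depth-one likelihood ratio at correlation $u$. By (4), $\ell_u=\sum_{k\ge0}u^kC_k\otimes C_k$, where the $C_k$ are the orthonormal Charlier polynomials. For $0\le u\le s$, put $L_{0,u}=\ell_u$, and obtain $L_{d+1,u}$ from $L_{d,u}$ by (1) with parameter $s$. Then $L_{d,0}=L_d$ and $L_{d,s}=L_{d+1}$. Define
$$N_{d,u}=(\lambda^{2-\theta}s^\theta)^{1/\theta}\,\|L_{d,u}\|_{L^\theta(Q)}.$$

**Lemma 6.** The quantity $N_{d,u}$ is continuous and nondecreasing in $u$, and
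$$N_{d,u}\le N_{d,0}+C\,(N_{d,u})^d,\tag{10}$$
where $C$ depends only on $(\theta,\lambda,s)$ and is locally bounded in $(\lambda,s)$.

*Proof.* Order the vertices and condition on the first $d$ generations of both trees. Let $v$ and $v'$ range over generation $d$ of the first and second tree. Under $Q$, their offspring numbers $c_v,c_{v'}$ are independent Poisson variables.

By (1), $L_{d,u}$ is a finite linear combination of products of factors $\ell_u(c_v,c_{v'})$, with no vertex repeated in a product. In particular, it is an $L^2$-valued power series in $u$ on $|u|<1$.

Let $T_\rho$ apply the Markov kernel $\ell_\rho$ to each of the variables $c_v,c_{v'}$. This kernel multiplies $C_k$ by $\rho^k$, so
$$T_\rho L_{d,u}=L_{d,\rho^2u}.$$
This proves monotonicity. Continuity follows from pointwise continuity and the bound $\|L_{d,u}\|_2\le\|L_{d+1}\|_2<\infty$. Writing a dot for $\partial_u$, we also get $T_\rho\dot L_{d,u}=\rho^2\dot L_{d,\rho^2u}$. Therefore
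$$L_{d,u}-L_{d,0}=\int_0^1\frac{2u}\rho\,T_\rho\dot L_{d,u}\,d\rho.\tag{11}$$

Differentiating (1) and using (2) gives
$$\dot L_{j,u}(t,t')=\sum_{i,i'}\frac s\lambda\,L_{j,u}(t-t_i,t'-t'_{i'})\,\dot L_{j-1,u}(t_i,t'_{i'}).$$
Iterating, we obtain $\dot L_{d,u}=\sum_{v,v'}Y_{vv'}$, where $Y_{vv'}$ is $\dot\ell_u(c_v,c_{v'})$ times a factor that depends on neither $c_v$ nor $c_{v'}$.

Let $D_v$ be the identity minus the operator that averages over $c_v$. Since $\dot\ell_u$ has mean zero in each variable, $D_vD_{v'}Y_{vv'}=Y_{vv'}$. Applying the Mecke formula in both trees at each level gives
$$\mathbb E_Q\sum_{v,v'}|Y_{vv'}|^\theta=\|\dot\ell_u\|_\theta^\theta\prod_{j=1}^dN_{j,u}^\theta\le\|\dot\ell_s\|_2^\theta\,(N_{d,u})^{d\theta}.\tag{12}$$
Here we used $N_{j,u}\le N_{j,s}=N_{j+1,0}\le N_{j+1,u}$.

Conditionally on the first $d$ generations, consider the linear map on arbitrary arrays of functions
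$$\mathcal A_\rho:(X_{vv'})\longmapsto T_\rho\sum_{v,v'}D_vD_{v'}X_{vv'}.$$
Its norm from $L^1(\ell^1)$ to $L^1$ is at most $4$. On $L^2$,
$$\mathcal A_\rho\mathcal A_\rho^*=T_\rho\Bigl(\sum_vD_v\Bigr)\Bigl(\sum_{v'}D_{v'}\Bigr)T_\rho.$$
This operator is diagonal in the product Charlier basis. A basis element involving $k$ variables of the first tree and $k'$ of the second has eigenvalue at most $kk'\rho^{2k+2k'}$. Since $k\rho^{2k}\le\rho^2/(1-\rho^2)$, the norm of $\mathcal A_\rho$ from $L^2(\ell^2)$ to $L^2$ is at most $\rho^2/(1-\rho^2)$.

By the Riesz–Thorin theorem, its norm from $L^\theta(\ell^\theta)$ to $L^\theta$ is at most $4(\rho^2/(1-\rho^2))^\gamma$, where $\gamma=2-2/\theta\in(0,1)$. This bound is uniform, so we may remove the conditioning. Now (11) and (12) give
$$\|L_{d,u}-L_{d,0}\|_\theta\le\|\dot\ell_s\|_2\,(N_{d,u})^d\int_0^1\frac8\rho\Bigl(\frac{\rho^2}{1-\rho^2}\Bigr)^\gamma d\rho.$$
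The integral is finite, and $\|\dot\ell_s\|_2^2=\sum_{k\ge1}k^2s^{2k-2}$. This proves (10). ∎

*Proof of Proposition 5.* Suppose $\varphi(\theta)<1$ at some point $(\lambda,s)$. Choose $\kappa<1$ and $\varepsilon>0$ with $\varphi(\theta)^{1/\theta}<\kappa-\varepsilon$. Choose $k$ so that $C\sum_{d\ge k}\kappa^d<\varepsilon$ throughout a neighbourhood of this point.

The finite-depth quantity $\varphi_k(\theta)$ is continuous in $(\lambda,s)$. Indeed, $Q_k$ is continuous in total variation, $L_k$ is pointwise continuous, and $\mathbb E_QL_k^2$ is locally bounded. So $N_{k,0}<\kappa-\varepsilon$ on a smaller neighbourhood.

Fix parameters in that neighbourhood. Let $(d,u)$ increase lexicographically from $(k,0)$, so that $N_{d,u}$ changes continuously. If it ever reached $\kappa$, summing (10) up to the first such time would give
$$\kappa\le N_{k,0}+C\sum_{d\ge k}\kappa^d<\kappa.$$
Hence $\varphi(\theta)\le\kappa^\theta<1$ throughout the neighbourhood. ∎

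*Proof of Theorem 1.* The first assertion is Proposition 4.

The function $\varphi$ is a supremum of sums of nonnegative continuous functions of $(\lambda,s,\theta)$. It follows that $\Phi$ is lower semicontinuous, so $\{\Phi>1\}$ is relatively open in $(0,\infty)\times(0,1]$.

Let $\lambda>1$. At $s=1$, accept when the two trees reach generation $d$ and have the same generation sizes up to $d$. This test has power bounded away from zero. Its type I error is at most $(\max_k\mathbb P(\mathrm{Poi}(\lambda)=k))^d$. So $\Phi>1$ at $s=1$, and hence near $s=1$. For $s<1/\lambda$ we have $\Phi<1$.

Both $\{\Phi<1\}$ and $\{\Phi>1\}$ are open, so $\Phi=1$ at some $s\in(0,1)$. This solution is unique by (6), and it equals $s^*(\lambda)$ by Proposition 4. Openness of the two sets also gives continuity in $\lambda$. ∎

## 5. Otter's threshold is exact at large fixed degree

By Theorem 1, it is enough to make a moment of order less than two diverge. We prove an $L^4$ inequality in which every tree carries its own weight. We then show that, for $\lambda\ge\lambda_0$, these weights do not change the exponential growth rate of the family of trees.

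Define recursively
$$w(H)=2\prod_{i=1}^{k}10\Bigl(1+\sqrt{k/\lambda}\;w(H_i)\Bigr),\qquad k=k(H).\tag{13}$$
In particular, the one-vertex tree has weight $2$.

Say that random variables $(\xi_i)$ *admit weights* $(w_i)$ if $\|\sum a_i\xi_i\|_4^2\le\sum w_ia_i^2$ for every finitely supported real sequence $(a_i)$.

This property tensorizes, by the classical Bonami–Beckner argument. Suppose independent families $(\xi_i)$ and $(\xi'_j)$ admit weights $(w_i)$ and $(w'_j)$. Conditioning on the second family and then using Minkowski's inequality gives
$$\Bigl\|\sum_{i,j}a_{ij}\xi_i\xi_j'\Bigr\|_4^2\le\Bigl\|\sum_iw_i\Bigl(\sum_ja_{ij}\xi'_j\Bigr)^2\Bigr\|_2\le\sum_{i,j}w_iw'_ja_{ij}^2.\tag{14}$$

**Lemma 7.** For every $\lambda>0$, the functions $(f_H)$ admit the weights $(w(H))$.

*Proof.* We use induction on the height. The case of $\mathcal X_0$ is immediate. Assume the statement for $\mathcal X_d$, and fix $k\ge1$.

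We decouple by a random colouring. Give each child of the root an independent uniform colour in $[k]$, and put
$$\Lambda_a(g)=\sum_{i\text{ of colour }a}g(t_i)-\frac\lambda k\,\mu_d(g).$$
The colour classes are independent Poisson processes, and
$$\mathbb E\Lambda_a(g)^4=3(\lambda/k)^2\|g\|_2^4+(\lambda/k)\|g\|_4^4.$$
Taking square roots and using the induction hypothesis, we see that $(\Lambda_a(f_\tau))_{\tau\in\mathcal X_d}$ admits the weights
$$\frac\lambda k\Bigl(\sqrt3+\sqrt{k/\lambda}\;w(\tau)\Bigr).$$

A child has only one colour, so comparison with (3) shows that
$$\mathbb E\Bigl[\prod_{a=1}^k\Lambda_a(g_a)\Bigm|t\Bigr]=k^{-k}I_k(g_1\otimes\dots\otimes g_k).$$
Let $h=\sum b_{\tau_1\dots\tau_k}f_{\tau_1}\otimes\dots\otimes f_{\tau_k}$ be a finite sum. Jensen's inequality and (14) give
$$\|J_k(h)\|_4^2\le\frac{k^k}{k!}\sum b_{\tau_1\dots\tau_k}^2\prod_{a=1}^k\Bigl(\sqrt3+\sqrt{k/\lambda}\;w(\tau_a)\Bigr).$$

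Apply this to $h=\sum_{k(H)=k}a_He_H$. The squared coefficients $b^2$, summed over the orderings of the children of $H$, total $a_H^2$. Since $k^k/k!\le e^k$ and $e\sqrt3<5$, the function $F_k=\sum_{k(H)=k}a_Hf_H$ satisfies
$$\|F_k\|_4^2\le2^{-k-1}\sum_{k(H)=k}w(H)a_H^2.$$
This also holds for $k=0$. Finally, the triangle and Cauchy–Schwarz inequalities give $\|\sum_kF_k\|_4^2\le\sum_k2^{k+1}\|F_k\|_4^2$. ∎

By (5), $\mathbb B(H)=\alpha^{|H|}$ is a probability measure on finite rooted trees. In the rest of this section, $\mathbb E$ without a subscript denotes expectation under $\mathbb B$.

Let $m_\tau$ count the children of the root whose subtree is $\tau$, and put $p_\tau=\alpha^{|\tau|}$. Since $\mathbb B(H)=\alpha\prod_\tau p_\tau^{m_\tau}$, the $m_\tau$ are independent geometric variables:
$$\mathbb B(m_\tau\ge j)=p_\tau^j,\qquad q_\tau:=\mathbb Em_\tau=\frac{p_\tau}{1-p_\tau}.\tag{15}$$
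As $\sum p_\tau=1$ and $p_\tau\le\alpha$, the root degree $k=\sum m_\tau$ has exponential tails.

**Lemma 8.** There is an absolute constant $\lambda_0\ge e^7$ such that $\mathbb E\log w(H)<\infty$ for all $\lambda\ge\lambda_0$.

*Proof.* Put $r=\frac12\log\lambda$ and $a(k)=\log2+k\log(10+10\sqrt k)$. From (13),
$$\log w(H)\le a(k)+\sum_{i=1}^k(\log w(H_i)-r)_+.$$
Define $Y_0=0$ and
$$Y_{j+1}(H)=\bigl(a(k)+S_j(H)-r\bigr)_+,\qquad S_j(H)=\sum_{i=1}^kY_j(H_i).$$
Then $Y_j$ increases with $j$, and induction on the height shows that $\log w\le r+\lim_jY_j$.

This is a parking recursion on a critical tree, of the kind studied by Curien and Hénard [5]. We control it by a direct second-moment calculation.

Let $y_j=\mathbb EY_j=\sum_\tau p_\tau Y_j(\tau)$. We have $S_j=\sum_\tau m_\tau Y_j(\tau)$ and $\operatorname{Var}m_\tau=q_\tau+q_\tau^2\le p_\tau+2q_\tau^2$. Therefore
$$\mathbb ES_j^2\le\mathbb EY_j^2+3\Bigl(\sum_\tau q_\tau Y_j(\tau)\Bigr)^2\le\mathbb EY_j^2+7y_j^2,$$
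because $3/(1-\alpha)^2<7$.

Introduce the finite absolute constants
$$K_0=\mathbb E\,a(k)^2,\qquad K_1=\sum_{i\ge1}\alpha^{i-1}\,\mathbb E\,a(k+i).$$
The geometric law is memoryless, so
$$\mathbb E[a(k)m_\tau]=\sum_{i\ge1}p_\tau^i\,\mathbb E\,a(k+i)\le K_1p_\tau.$$
Hence $\mathbb E[a(k)S_j]\le K_1y_j$.

Pointwise, $Y_{j+1}^2+2rY_{j+1}\le(a(k)+S_j)^2$. Taking expectations,
$$\mathbb EY_{j+1}^2+2r\,y_{j+1}\le\mathbb EY_j^2+K_0+2K_1y_j+7y_j^2.$$
By induction all terms are finite. Since $Y_{j+1}\ge Y_j$, we may drop the two second moments:
$$2r\,y_{j+1}\le K_0+2K_1y_j+7y_j^2.$$

Set $\lambda_0=\exp(K_0+2K_1+7)$. For $\lambda\ge\lambda_0$, induction gives $y_j\le1$ for all $j$. Thus $\mathbb E\log w\le r+1$. ∎

*Proof of Theorem 2(a).* Let $\lambda\ge\lambda_0$ and $\sqrt\alpha<s<1$, and put $\delta=\log(s^2/\alpha)>0$. Since $e^x\ge x$,
$$\sum_H\frac{s^{2|H|}}{w(H)^2}=\mathbb E\,e^{\delta|H|-2\log w(H)}\ge\delta\,\mathbb E|H|-2\,\mathbb E\log w(H)=\infty,\tag{16}$$
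by (5) and Lemma 8.

For a finite family $\mathcal F\subset\mathcal X_d$, put
$$g=\sum_{H\in\mathcal F}\frac{s^{|H|-1}}{w(H)^2}\,f_H\otimes f_H,\qquad V=\sum_{H\in\mathcal F}\frac{s^{2|H|-2}}{w(H)^2}.$$
By (4), $\mathbb E_Q[L_d\,g]=V$. By Lemma 7 and (14), $\|g\|_{L^4(Q)}^2\le V$. Hölder's inequality gives $\|L_d\|_{4/3}\ge\sqrt V$, and by (16) we can make $V$ arbitrarily large.

So $\varphi(\theta)=\infty$ for $\theta\ge4/3$. For $1\le\theta\le4/3$,
$$\varphi(\theta)\ge\lambda^{2-\theta}s^\theta\ge(\lambda s^2)^{2/3}>1.$$
Thus $\Phi>1$ for every $s>\sqrt\alpha$. At $s=\sqrt\alpha$ we have $\Phi\le\varphi(2)=1$. Theorem 1 completes the proof. ∎

## 6. Degrees at which Otter's threshold is not attained

Throughout this section $s=\sqrt\alpha$. By (4) and (5), $L_d\to L$ in $L^2(Q)$, and $\alpha\,\mathbb E_QL^2=1$.

*Proof of Theorem 2(c).* The function $\log\varphi$ is convex on $[1,2]$ and vanishes at $2$. Its left derivative there is
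$$\alpha\,\mathbb E_Q[L^2\log L]-\log(\lambda/\sqrt\alpha),$$
possibly $+\infty$. Hence $\Phi(\lambda,\sqrt\alpha)=1$ exactly when this derivative is nonpositive. Apply Theorem 1. ∎

*Proof of Theorem 2(b).* Let $\widehat P=\alpha L^2Q$. This is a probability measure, with $d\widehat P/dP=\alpha L$. Part (c) can be rewritten as
$$s^*(\lambda)=\sqrt\alpha\iff \mathrm{KL}(\widehat P\,\|\,P)\le\log(\lambda\sqrt\alpha).\tag{17}$$
In words, the configurations that carry the second moment must cost no more entropy than the growth rate of the intersection tree.

We bound this divergence from below using only the root degree $c$ of the first tree. By (4), the first marginal of $\widehat P$ has density $\sum_H\alpha^{|H|}f_H^2$.

Let $\nabla_xf(t)=f(t+x)-f(t)$, where $t+x$ has one extra child with subtree $x$. For symmetric $h$, formula (3) gives $\nabla_xI_k(h)=kI_{k-1}(h(x,\cdot))$. Consequently $\nabla_xf_H$ is orthogonal to $f_H$, and $\lambda\,\mathbb E(\nabla_xf_H)^2=k(H)$ when $x$ is an independent Galton–Watson tree. The Mecke formula gives
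$$\mathbb E[c\,f_H^2]=\lambda\,\mathbb E(f_H+\nabla_xf_H)^2=\lambda+k(H).$$
By (15), $\mathbb E_{\widehat P}\,c=\lambda+\sum_\tau q_\tau\ge\lambda+1$.

Under $P$, the variable $c$ is Poisson$(\lambda)$. The variational formula for relative entropy, applied to $zc$ with $e^z=1+1/\lambda$, yields
$$\mathrm{KL}(\widehat P\,\|\,P)\ge(\lambda+1)\log(1+1/\lambda)-1.$$
The right side is decreasing in $\lambda$. For $\lambda\le2$ it is at least $3\log(3/2)-1>0.21$, whereas $\log(\lambda\sqrt\alpha)<0.16$.

By (17), $s^*(\lambda)>\sqrt\alpha$ for $1<\lambda\le2$. Finally, $\sqrt\alpha>1/\lambda$ when $\lambda\ge1.72$. ∎

## 7. Alignment in almost linear time

For the analysis, take $\pi$ to be the identity. Write $G_\cap$ and $G_\cup$ for the intersection and union of the two graphs.

### 7.1 Growing a matching from one pair

Suppose we have a test $M(u,v)\in\{0,1\}$ that accepts no pair with $u\ne v$. Let $A=\{u:M(u,u)=1\}$. Given a radius $R$, run the following procedure, storing answers so that no pair is tested twice.

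1. Sample $\lceil\log n\rceil$ uniform vertices $u$ of $G$, and test each against every vertex $v$ of $G'$.
2. Whenever a pair $(u,v)$ is accepted, test every pair in $B_G(u,R)\times B_{G'}(v,R)$, where $B$ denotes a ball.
3. Output all accepted pairs.

Propagation from known pairs is familiar from seeded matching [21]. Here Step 1 supplies the seeds.

Join two vertices of $A$ if their distance in $G_\cap$ is at most $R$, and call the resulting components *$R$-clusters*. The procedure outputs every $R$-cluster that meets the sample. So it finds any given cluster of linear size whp.

Only true pairs are expanded. The number of tests is therefore at most
$$n\lceil\log n\rceil+\sum_u|B_{G_\cup}(u,R)|^2.\tag{18}$$

### 7.2 Proof of Theorem 3(b)

We use the following facts from the proofs of Theorems 1 and 2 of [4]. Under the hypotheses of part (b), their test $\mathbf M_{\mathrm{TB}}$ whp accepts no false pair and accepts $n-o(n)$ true pairs. One entry $\mathbf M_{\mathrm{TB}}(u,v)$ can be computed from local neighbourhoods in time $(1+\deg u)(1+\deg v)\,n^{o(1)}$.

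Run the procedure with this test and $R=1$. Whp all degrees are polylogarithmic. By (18), the running time is $n^{1+o(1)}$.

Fix a small $\delta>0$. The probability that some two disjoint sets of size at least $\delta n$ have no $G_\cap$-edge between them is at most $4^ne^{-\lambda s\delta^2n}=o(1)$. Suppose there are no such sets.

Then $G_\cap[A]$ has a component of size at least $\delta n$. Otherwise, some union of its components would have size between $\delta n$ and $2\delta n$ and no edge to the rest of $A$. For the same reason, this component misses fewer than $\delta n$ vertices of $A$. Since $\delta$ is arbitrary, the procedure outputs $n-o(n)$ pairs, all correct.

For exact recovery, apply the seeded algorithm of [16, Proposition 6], as restated in [4, Proposition 2]. We may assume $\varepsilon<s$. When $\lambda s\ge(1+\varepsilon)\log n$, whp this algorithm extends every correct partial matching of size at least $(1-\varepsilon/16)n$ to $\pi$, in time $O(n\lambda^2)$. ∎

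### 7.3 Proof of Theorem 3(a)

Since $s>s^*(\lambda)$, a one-sided test exists and $\lambda s>1$. By [9, Theorem 1], the event
$$\liminf_{d\to\infty}(\lambda s)^{-d}\log L_d>0\tag{19}$$
then has positive $P$-probability.

In fact, (19) holds almost surely when the intersection tree survives. To see this, note that $1/L_d$ is a nonnegative $P$-supermartingale, so $\inf_dL_d>0$ almost surely. By (2), property (19) therefore passes from a common child to its parent. On survival, the generation sizes of the intersection tree tend to infinity, and the pairs of subtrees in each generation are independent samples from $P$.

**The test.** We use the five-neighbour rule of [4], which refines the three-neighbour rule of [9], but at a much smaller depth. Set
$$d=\Bigl\lceil\frac{2\log\log n}{\log(\lambda s)}\Bigr\rceil,\qquad R=\lceil\log\log n\rceil.$$
For distinct $u,w$, let $B_{w\setminus u}$ be the ball of radius $d$ about $w$ in $G-u$, rooted at $w$. Define $B'_{x\setminus v}$ in $G'$ in the same way.

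A ball is *admissible* if it is a tree with at most $\lambda^{2d}$ vertices and all degrees at most $R$. A pair of balls *passes* if both are admissible and their likelihood ratio $L_d$ is at least $n^5$. Set $M(u,v)=1$ if there are distinct neighbours $w_1,\dots,w_5$ of $u$ and distinct neighbours $x_1,\dots,x_5$ of $v$ such that every pair $(B_{w_i\setminus u},B'_{x_i\setminus v})$ passes.

**Running time.** Admissibility is checked by a breadth-first search that stops as soon as a bound is exceeded. Admissible trees have polylogarithmic size. Each use of (1) takes $O(R^22^R)$ operations, by dynamic programming over subsets of children.

Whp all graph degrees are at most $\log n$, so one evaluation of $M$ takes polylogarithmic time. The expectation of (18) is $O(n\log n+n(2\lambda)^{2R})$. Provided no false pair is accepted, Markov's inequality shows that the total time is $n(\log n)^{O(1)}$ whp.

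**No false pair is accepted.** Fix $u,w,v,x$ and admissible trees $t,t'$. We claim that
$$\mathbb P\bigl(B_{w\setminus u}\cong t,\ B'_{x\setminus v}\cong t',\text{ and the balls are disjoint}\bigr)\le(1+o(1))\,Q_d(t,t').\tag{20}$$

There are at most $n^{|t|-1}/|\mathrm{Aut}(t)|$ placements of $t$ with root $w$, and similarly for $t'$. Given two disjoint placements, their edges must be present. In addition, each of the $i(t)$ vertices of $t$ at depth less than $d$ must have no $G$-edge to any vertex outside the two placements and $\{u,v\}$. The same holds for $t'$ in $G'$. These conditions concern distinct vertex pairs, so they are independent. Since
$$\mu_d(t)=e^{-\lambda i(t)}\lambda^{|t|-1}/|\mathrm{Aut}(t)|$$
and both trees have polylogarithmic size, (20) follows, uniformly in $t,t'$.

Markov's inequality gives $Q_d(L_d\ge n^5)\le n^{-5}$. By a union bound over $u,w,v,x$, whp every passing pair of balls intersects.

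We now follow [4]. Suppose $M(u,v)=1$ with $u\ne v$. For each $i$ there are paths $u,w_i,\dots,z_i$ in $G$ and $v,x_i,\dots,z_i$ in $G'$, each of length at most $d+1$. If the first path contains $v$, stop it there. Otherwise, if the second contains $u$, stop it there. If neither happens, join the paths at the first vertex of the first path that lies on the second.

In every case we obtain a $u$–$v$ path in $G_\cup$ of length at most $2d+2$ that starts with $uw_i$ or ends with $x_iv$. So three of the five paths have distinct first edges, or three have distinct last edges.

Assume the former, by symmetry. In the union of those three paths, $u$ has degree three, and deleting $u$ leaves a connected graph. The union therefore has $k\le6d+6$ vertices and at least $k+1$ edges. The probability that $G_\cup$ contains such a subgraph is at most
$$\sum_{k\le6d+6}n^k\,k^{2(k+1)}\,(2\lambda/n)^{k+1}=n^{-1+o(1)}.$$

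**Many true pairs are accepted.** Let $A^*$ be the set of vertices $u$ having five $G_\cap$-neighbours whose balls in $G_\cap-u$ reach distance $d$.

The radius-$(d+1)$ ball about $u$ in $G_\cup$ has polylogarithmic expected size. The standard breadth-first coupling, which fails with probability $o(1)$, therefore identifies the pairs $(B_{w\setminus u},B'_{w\setminus u})$ at common neighbours $w$ with independent samples from $P_d$ (see [9, 17]).

A sample is inadmissible with probability at most
$$O(\lambda^{-d})+O(\lambda^d)\,\mathbb P(\mathrm{Poi}(\lambda)\ge R)=o(1).$$
Also $(\lambda s)^d\ge\log^2n$. By (19), the probability that its intersection tree reaches generation $d$ while $L_d<n^5$ is $o(1)$. Hence $\mathbb E|A^*\setminus A|=o(n)$.

**Almost all of $A^*$ lies in one cluster.** Let $\mathcal C$ be the giant component of $G_\cap$. It has $(\eta+o(1))n$ vertices whp.

Membership in $A^*$ and membership in $\mathcal C$ can both be approximated by events of fixed radius, with an arbitrarily small proportion of errors. Local convergence of $G_\cap$ to the Poisson$(\lambda s)$ tree therefore gives the following, whp.

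* We have $|A^*|=(\beta+o(1))n$ and $|A^*\setminus\mathcal C|=o(n)$.
* For fixed $r$, at most $(\zeta_r+o(1))n$ vertices of $\mathcal C$ are at $G_\cap$-distance greater than $r$ from $A^*$.

Here $\zeta_r$ is the probability that the tree survives but has no vertex within distance $r$ of the root with five children of infinite descent. On survival such a vertex exists almost surely, so $\zeta_r\to0$.

The second statement also holds with $A$ in place of $A^*$. Indeed, the sizes of fixed-radius balls have bounded second moment, so the $r$-neighbourhood of the $o(n)$ vertices in $A^*\setminus A$ has size $o(n)$ whp.

Finally we use the stability of the giant component ([13]; [2, Theorem 3.9]). For every $\varepsilon>0$ there is $\delta>0$ such that, whp, deleting any set of at most $\delta n$ vertices from $G_\cap$ leaves a component with at least $(\eta-\varepsilon)n$ vertices.

Take $\varepsilon$ small and choose $r$ with $\zeta_r<\delta$. Delete the vertices of $\mathcal C$ at distance greater than $r$ from $A$. Whp there remains a connected set $\mathcal C'\subseteq\mathcal C$ with $|\mathcal C\setminus\mathcal C'|\le2\varepsilon n$.

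Every vertex of $\mathcal C'$ is within distance $r$ of $A$. Hence $A\cap\mathcal C'$ lies in a single $(2r+1)$-cluster, and it has at least $(\beta-3\varepsilon)n$ vertices. For large $n$ we have $R\ge2r+1$, so the procedure finds this cluster whp. Since $\varepsilon$ is arbitrary, Theorem 3(a) follows. ∎
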